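# Level curvatures, stiffness and the failure of velocity scaling in the random-field XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maksymov, Sierant and Zakrzewski found numerically that level curvatures of the ergodic XXZ chain have the random matrix shape, but not the width prescribed by the velocity variance. We prove that this scaling fails for long chains, and by an unbounded factor. At every disorder strength and every sufficiently high finite temperature, the velocity-scaled curvatures of consecutive levels cannot have the joint law of the Gaussian Orthogonal Ensemble. This requires no assumption on the dynamics. If the perturbation has zero stiffness, the scaled curvature tends to zero. Under eigenstate thermalization it does so exponentially fast, also at infinite temperature. The main tool is a sharp inequality for arbitrary Hamiltonians: the mean absolute curvature is at most twice the density of states times the low-frequency weight of the perturbation, up to an explicit error.

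## I. Introduction

Random matrix theory describes both the spectra of chaotic systems and their response to a parameter $\lambda$. In the picture of Pechukas and Yukawa [1], the levels $E_n$ form a gas with velocities $v_n=dE_n/d\lambda$ and curvatures $K_n=d^2E_n/d\lambda^2$. Simons and Altshuler [2] argued that this motion is universal once the mean spacing $\Delta$ and the velocity variance $\sigma^2$ are scaled out. For the Gaussian Orthogonal Ensemble (GOE),

$$
P(k)=\frac{1}{2(1+k^2)^{3/2}},\qquad k=\frac K\gamma,\qquad \gamma=\frac{\pi\sigma^2}{\Delta},\tag{1}
$$

so the mean of $|k|$ is one. Zakrzewski and Delande proposed this law, and von Oppen and Fyodorov and Sommers derived it [3].

Curvatures with respect to a flux have long been connected with conductance [4] and with the Drude weight, or stiffness [5]. In the context of many-body localization (MBL), their distributions have been studied through numerics and resonance models [6]. The related fidelity susceptibility serves as a probe of ergodicity breaking [7]. Pawłowski *et al.* [8] recently linked its peak to the stiffness of the perturbation, assuming a Lorentzian broadening of the Drude peak.

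Maksymov, Sierant and Zakrzewski [9] tested (1) in random-field XXZ chains of 16 spins, defining $\sigma^2$ by an average over disorder. In the ergodic regime the shape was reproduced but the width was not. They attributed this to an anomalous ratio of diagonal to off-diagonal matrix elements. A recent review records the deviation [10]. We know of no proof that it survives in long chains, and of no estimate of its size there.

We provide both. Theorem 1 bounds the curvatures of any Hamiltonian by the low-frequency weight of the perturbation. Theorem 2 shows that the disorder variance of a single XXZ level velocity is extensive at high finite temperature. Theorem 3, the main result, combines them to rule out velocity scaling.

Section II treats general level dynamics, and Sec. III introduces the chain. Section IV contains the results on velocities, curvatures and fidelity. We then turn to the localized regime and discuss which variance should enter (1).

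## II. Level dynamics and the virial theorem

Let $H(\lambda)=H_0+\lambda V$ be an $N\times N$ Hermitian matrix whose spectrum is simple for some $\lambda$. The ordered levels $E_1\le\dots\le E_N$ then meet at only finitely many $\lambda$. Elsewhere, in the eigenbasis,

$$
v_a=V_{aa},\qquad K_a=\sum_{b<a}f_{ab}-\sum_{b>a}f_{ab},\qquad f_{ab}=\frac{2|V_{ab}|^2}{|E_a-E_b|}.
$$

We shall bound

$$
\mathcal K_n=\sum_{b\ne n}f_{nb}\ge|K_n|,\qquad R_{n,m}=K_{n-m+1}+\dots+K_n .
$$

Levels carry Gibbs weights $p_a=e^{-\beta E_a}/Z$, where $\beta\ge0$ is the inverse temperature. Outside $1\le a\le N$ we set $p_a=K_a=0$ and continue $E_a$ and $v_a$ by their end values. An overline denotes the average over $\lambda\in\Lambda=[\lambda_1,\lambda_2]$.

Each spectrum is unfolded with its own local spacing. For an integer $M\ge2$, put

$$
\Delta_n=\frac1{M^2}\sum_{j=1}^{M-1}(E_{n+j}-E_{n-j}).
$$

For equidistant levels this is the spacing times $1-1/M$. The velocity variance *within* a spectrum is

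$$
\sigma_{\rm loc}^2=\sum_I p_I\operatorname{var}_I(v).
$$

Here $I$ runs over all blocks of $M$ consecutive integers, $p_I=\min_{a\in I}p_a$, and $\operatorname{var}_I$ is the empirical variance in the block.

Fix $\omega>0$. Call a pair $a,b$ *near* if $|E_a-E_b|<\omega$, and *far* otherwise. The off-diagonal and total low-frequency weights of $V$ are

$$
\mathcal S=\sum_{a\ne b\ {\rm near}}p_a|V_{ab}|^2,\qquad
\mathcal D=\mathcal S+\inf_\psi\sum_ap_a\,[v_a-\psi(E_a)]^2 .
$$

The infimum removes the smooth energy dependence. It runs over real functions with Lipschitz constant at most $\|V\|/\omega$. By truncation we may take $|\psi|\le\|V\|$.

Finally, let $p_*\ge p_1$ and $\Omega\ge\max(\omega,E_N-E_1)$ throughout $\Lambda$, and set

$$
\varepsilon=Mp_*\Omega\|V\|\left(\frac{\|V\|}{\omega}+\beta\|V\|+\frac1{|\Lambda|}\right).
$$

For the spin chain, $\varepsilon$ will be exponentially small.

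**Theorem 1.** *With absolute constants $C,C'$,*

$$
\overline{\sum_np_n\Delta_n\mathcal K_n}\ \le\ 2\,\overline{\sigma^2_{\rm loc}+\mathcal S}+C\varepsilon\ \le\ 2\,\overline{\mathcal D}+C'\varepsilon .\tag{2}
$$

*The factor 2 is optimal. For all $m\le M$,*

$$
\overline{\sum_np_n\Delta_n|R_{n,m}|}\ \le\ 16\,\overline{\mathcal D}+Cm\varepsilon .\tag{3}
$$

The leading term of (3) does not grow with $m$. The proof applies Clausius' virial argument to the displacement of each level from a smoothed spectrum. Other sum rules for second derivatives of eigenvalues are discussed in [11].

*Proof.* Let $\phi_j=(M-|j|)_+/M^2$, $\tilde E_a=\sum_j\phi_jE_{a+j}$ and $y_a=E_a-\tilde E_a$. Then

$$
\tilde E_{a+1}-\tilde E_a=\frac1{M^2}\sum_{j=0}^{M-1}(E_{a+1+j}-E_{a-j})\ge\max(\Delta_a,\Delta_{a+1}).\tag{4}
$$

Both $|y_a|$ and $\Delta_a$ are at most $E_{a+M}-E_{a-M}$. Therefore

$$
\sum_a|y_a|\le2M\Omega,\qquad\sum_a\Delta_a\le2M\Omega .\tag{5}
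$$

Consider the virial $G=\sum_ap_ay_av_a$. Away from crossings,

$$
\dot G=\sum_ap_a\dot y_av_a+\sum_ap_ay_aK_a+\sum_a\dot p_ay_av_a .
$$

The third sum is $O(\varepsilon)$, by (5) and $|\dot p_a|\le2\beta\|V\|p_*$.

*The first sum.* Exactly $M^2\phi_{a-b}$ blocks contain both $a$ and $b$. The sum therefore equals

$$
M^{-2}\sum_I\sum_{a,b\in I}p_av_a(v_a-v_b).
$$

The sequence $p_a$ has total variation $2p_1$. Replacing $p_a$ by $p_I$ thus costs at most $4Mp_*\|V\|^2=O(\varepsilon)$, and the result is $\sigma^2_{\rm loc}$.

For an admissible $\psi$, bound $\operatorname{var}_I(v)$ by the mean square deviation from $\psi(E_{\min I})$. This gives

$$
\operatorname{var}_I(v)\le\frac1M\sum_{a\in I}[v_a-\psi(E_a)]^2+\frac{4\|V\|^2}{\omega}(E_{\max I}-E_{\min I}).
$$

The widths of the blocks add up to at most $M\Omega$. Hence

$$
\sigma_{\rm loc}^2+\mathcal S\le\mathcal D+O(\varepsilon).\tag{6}
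$$

*The second sum.* It equals $\sum_{a<b}f_{ab}(p_by_b-p_ay_a)$. For each $a$,

$$
\sum_{b\ {\rm far}}f_{ab}\le2\|V\|^2/\omega ,\tag{7}
$$

so far pairs contribute $O(\varepsilon)$. For near pairs put $p_{ab}=(p_a+p_b)/2$ and write

$$
p_by_b-p_ay_a=p_{ab}(y_b-y_a)+\tfrac12(p_b-p_a)(y_a+y_b).
$$

The last term contributes $O(\varepsilon)$, because $|p_b-p_a|\le\beta p_*|E_b-E_a|$. Inserting $y=E-\tilde E$ into the other term, we obtain

$$
\dot G=\sigma_{\rm loc}^2+\mathcal S-\mathcal P+O(\varepsilon),\qquad
\mathcal P=\sum_{a<b\ {\rm near}}p_{ab}f_{ab}(\tilde E_b-\tilde E_a).
$$

*Integration.* At a crossing, the degenerate levels have equal weights, and $y_a$ is nonincreasing among them. Their velocities are rearranged from decreasing to increasing order. By the rearrangement inequality, $G$ can only jump downwards. Since $|G|/|\Lambda|\le2\varepsilon$, it follows that

$$
\overline{\mathcal P}\le\overline{\sigma_{\rm loc}^2+\mathcal S}+O(\varepsilon).\tag{8}
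$$

By (4), $p_a\Delta_a+p_b\Delta_b\le2p_{ab}(\tilde E_b-\tilde E_a)$ for $a<b$. With (5) and (7) this gives $\sum_np_n\Delta_n\mathcal K_n\le2\mathcal P+O(\varepsilon)$. Now (6) and (8) prove (2).

*Sums of curvatures.* Let $\Pi_c$ be the sum of $f_{ab}$ over near pairs with $a\le c<b$. Internal forces cancel, so

$$
|R_{n,m}|\le\Pi_{n-m}+\Pi_n+2m\|V\|^2/\omega .
$$

Let primes denote quantities defined with $2M$ in place of $M$. For $c\in\{n-m,n\}$ with $c\ge1$, we have $p_n\le p_c$ and $\Delta_n\le4\Delta'_c$. For $a\le c$ we also have $p_c\le2p_{ab}$. Hence (4) gives

$$
\sum_np_n\Delta_n(\Pi_{n-m}+\Pi_n)\le8\sum_cp_c\Delta_c'\Pi_c\le16\,\mathcal P' .
$$

Applying (6) and (8) with $2M$ proves (3).

*Optimality.* Take $H_0=\operatorname{diag}(1,\dots,N)$ plus an arbitrarily weak nearest-neighbour coupling, which keeps the spectrum simple. Let $V=\operatorname{diag}((-1)^a)$, $\beta=0$, $\Lambda=[0,T]$ and $\omega=T$, with $1\ll M\ll T\ll N$. All but $O(T)$ levels have $\Delta_n\to1$. Their velocity switches between $+1$ and $-1$ once per unit of $\lambda$, so $\overline{|K_n|}\ge2-o(1)$. Meanwhile $\mathcal D\le1$ and $\varepsilon\to0$. ∎

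## III. The model

We study the Hamiltonian of [9],

$$
H=\sum_{i=1}^{L-1}\left[J(S^x_iS^x_{i+1}+S^y_iS^y_{i+1})+J_zS^z_iS^z_{i+1}\right]+\sum_{i=1}^Lh_iS_i^z .
$$

The fields are independent and uniform on $[-W,W]$, with any $W>0$, and $\mathbb E$ is the average over them. The length $L$ is even. We work in the sector $S^z=0$, of dimension $N=\binom L{L/2}$.

As in [9], the parameter is either $\lambda=J_z$ (perturbation **A**) or $\lambda=J$ (perturbation **B**). The interval $\Lambda\subset(0,\infty)$ is fixed but may be arbitrarily short. Constants may now depend on $W$, $\Lambda$ and the fixed coupling.

Theorem 1 applies to almost every sample. Indeed, the discriminant of $H(\lambda_1)$ is a polynomial in $h$, and it is nonzero at large multiples of $h_i=2^i$.

Let $h_{\rm av}=L^{-1}\sum_ih_i$. Direct counting in the sector gives the mean and variance of the spectrum:

$$
\kappa_1=-\frac{J_z}4,\qquad
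\kappa_2=\frac{LJ^2}8+\frac{L(L-2)J_z^2}{16(L-1)}+\frac{L}{4(L-1)}\sum_i(h_i-h_{\rm av})^2.\tag{9}
$$

Thus $\kappa_2\ge cL$ for every sample, and in probability

$$
\kappa_2/L\to\mu(\lambda)=J^2/8+J_z^2/16+W^2/12 .
$$

Note that $\mu'>0$ on $\Lambda$.

High-temperature analyticity [12] and Berry–Esseen bounds [13] are known in the full Hilbert space. We need them at fixed magnetization, so we include the argument. Let $g$ be the vector of all couplings and fields, now complex, with maximum modulus $|g|$. Let $Z(g)$ be the trace of $e^{-H(g)}$ in the sector.

**Lemma.** *There are $g_0,C>0$ such that, for large $L$ and $|g|<g_0$, the function $\ln[Z(g)/N]$ is holomorphic and bounded in modulus by $CL$.*

*Proof.* Let $\Xi_l(\theta)$ be the normalized full trace of $e^{-H(g)+i\theta S^z}$ for the first $l$ sites, with $\Xi_0=1$. Then

$$
Z=2^L\int_{-\pi}^\pi\Xi_L(\theta)\,\frac{d\theta}{2\pi}.
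$$

Expand in the bond terms by the Dyson series, and group terms by the set of bonds that occur. Each group factorizes over connected intervals. For $|g|,|\operatorname{Im}\theta|\le1$, an interval of $j\ge2$ sites has weight at most $e^j(e^{|g|}-1)^{j-1}$. Separating the last interval gives

$$
\Xi_l=\sum_{j=1}^l\zeta_{l,j}\,\Xi_{l-j},\qquad\zeta_{l,1}=\cos\frac\theta2+O(|g|),\qquad|\zeta_{l,j}|\le(C|g|)^{j-1}\quad(j\ge2).
$$

For small $|g|$, induction on $l$ yields two estimates.

1. If $|\theta|\le1$, then $\Xi_l/\Xi_{l-1}=\cos(\theta/2)+O(|g|)$. Hence $\Xi_L=e^{L\varphi}$, with $\varphi=\ln\cos(\theta/2)+O(|g|)$ holomorphic.
2. If $|\operatorname{Im}\theta|\le1$ and $|\cos(\theta/2)|\le b$, where $b\ge1/2$, then $|\Xi_L|\le(b+C|g|)^L$.

The function $\varphi$ has a critical point $\theta_*=O(|g|)$. By periodicity we may integrate over $\theta=\theta_*+t$ with real $|t|\le\pi$. For $|t|\le1/2$ we have $\operatorname{Re}\varphi''\le-1/5$. Laplace's method gives for this part, uniformly in $g$,

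$$
e^{L\varphi(\theta_*)}\,[-2\pi L\varphi''(\theta_*)]^{-1/2}\,(1+o(1)),\qquad\varphi(\theta_*)=O(|g|).
$$

The rest is at most $(\cos\frac14+C|g|)^L$, which is negligible in comparison. So $Z\ne0$ on a polydisc independent of $L$. There $\operatorname{Re}\ln(Z/N)\le2L|g|$. The Borel–Carathéodory inequality bounds the modulus on half of the polydisc. ∎

Let $Z_z$ be the partition function at inverse temperature $z$. For bounded complex couplings and small complex $z$, the Lemma gives

$$
\Gamma(z):=\ln(Z_z/N)+z\kappa_1=\tfrac12\kappa_2z^2+O(L|z|^3).\tag{10}
$$

For real couplings and small $\beta\ge0$, the Gibbs distribution of the energy has mean $\kappa_1-\Gamma'(\beta)$ and variance $\Gamma''(\beta)\asymp L$. On a fixed interval $|t|\le t_0$, its characteristic function differs from the Gaussian one by at most $CL|t|^3e^{-cLt^2}$. Esseen's inequality [14] bounds the distance between the distribution functions by a constant times

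$$
\int_{-t_0}^{t_0}Lt^2e^{-cLt^2}dt+\frac1{t_0\sqrt L}.
$$

Uniformly in $h$ and $\lambda$, therefore,

$$
\sup_E\left|\sum_{E_a\le E}p_a-\Phi\!\left(\frac{E-\kappa_1+\Gamma'(\beta)}{\sqrt{\Gamma''(\beta)}}\right)\right|\le\frac C{\sqrt L},\tag{11}
$$

where $\Phi$ is the standard normal distribution function.

## IV. Velocity scaling in long chains

### A. Velocities

We take the variance over disorder, as in [9], and average it over $\Lambda$:

$$
\sigma_n^2=\overline{\mathbb E v_n^2-(\mathbb Ev_n)^2}.
$$

This refers to a *single* level, so the window effect observed in [9] is absent. A variance pooled over several levels is at least the mean of their $\sigma_n^2$.

**Theorem 2.** *There is $u_0>0$ such that the following hold for every $\delta>0$ and all large $L$.*

*(a) If $n=N\Phi(x)$ with $\delta\le|x|\le1/\delta$, then $\sigma_n^2\ge c_\delta>0$.*

*(b) If $n=Ne^{-u^2L/2}$ with $\delta\le u\le u_0$, then*

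$$
\sigma_n^2\ \ge\ [1-Cu-o(1)]\,\frac{W^4}{1440}\left(\overline{\mu'\mu^{-3/2}}\right)^2\ln\frac Nn\ \ge\ c_\delta L .\tag{12}
$$

The mechanism is that the width of the spectrum varies between samples, an effect noted for gap ratios in [15]. The covariance argument in (b) is in the spirit of the Wehr–Aizenman bounds on free energy fluctuations [16].

*Proof.* Put $X=E_n(\lambda_2)-E_n(\lambda_1)=|\Lambda|\,\overline{v_n}$. Convexity of the variance gives

$$
\sigma_n^2\ge\operatorname{Var}X/|\Lambda|^2 .
$$

Let $Y=\sum_i(h_i^2-W^2/3)$, so that $\operatorname{Var}Y=4LW^4/45$.

(a) By (11) at $\beta=0$, every sample satisfies $|E_n-\kappa_1-x\sqrt{\kappa_2}|\le C_\delta$. By (9), $\kappa_2-L\mu-Y/4$ is bounded in probability. Up to a nonrandom constant, $X$ is therefore

$$
\frac{xY}{8\sqrt L}\left[\mu(\lambda_2)^{-1/2}-\mu(\lambda_1)^{-1/2}\right],
$$

plus a term bounded by $2C_\delta$, plus a term tending to zero in probability. The displayed term is asymptotically Gaussian, with variance bounded below. Thus $X$ lies above that constant by at least one with probability bounded below, and likewise below it. Hence $\operatorname{Var}X\ge c_\delta$.

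(b) Choose $\beta_n$ so that the Gibbs entropy equals $\ln n$:

$$
\beta_n\Gamma'(\beta_n)-\Gamma(\beta_n)=u^2L/2 .
$$

By (10) and the inverse function theorem, $\beta_n=u\sqrt{L/\kappa_2}+O(u^2)$. The corresponding mean energy is

$$
U=\kappa_1-u\sqrt{L\kappa_2}+O(u^2L).\tag{13}
$$

This construction is holomorphic and uniform when every coupling and field moves by a small fixed complex amount, since $\operatorname{Re}\kappa_2\ge cL$ persists. By Cauchy's estimates, derivatives of the remainder along directions of bounded maximum norm are also $O(u^2L)$.

We next compare $U$ with $E_n$. At $\beta_n$ the Gibbs weights are $e^{-\beta_n(E_a-U)}/n$. The first $n$ of them sum to at most one, so $E_n\ge U$.

For the converse, take an interval of large fixed length starting at $U+\ln L/(2\beta_n)$. By (11) its weight is at least $L^{-1/2}$. Each of its levels has weight at most $L^{-1/2}/n$, so it contains at least $n$ levels. Thus $E_n=U+O(\ln L)$ for every sample.

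Let $q(h)=h(W^2-h^2)/3$ and $\nabla_q=\sum_iq(h_i)\partial_{h_i}$. Integration by parts gives $\operatorname{Cov}(F,Y)=\mathbb E\nabla_qF$ for smooth $F$. By (9) and (13),

$$
\nabla_q\partial_\lambda U=\frac{u\sqrt L}{4}\,\kappa_2^{-3/2}\,(\partial_\lambda\kappa_2)(\nabla_q\kappa_2)+O(u^2L).
$$

The law of large numbers gives $\nabla_q\kappa_2/L\to W^4/45$. By bounded convergence,

$$
\operatorname{Cov}(X,Y)=L|\Lambda|\left[\frac{uW^4}{180}\,\overline{\mu'\mu^{-3/2}}+O(u^2)+o(1)\right].
$$

For small $u_0$, the inequality $\operatorname{Var}X\ge\operatorname{Cov}(X,Y)^2/\operatorname{Var}Y$ yields (12). ∎

### B. Curvatures

From now on, $\omega=N^{-1/4}$, and $M\to\infty$ with $M\le N^{1/4}$. Draw a sample $h$, a uniform $\lambda\in\Lambda$, and a level $n$ with probability $p_n$. The velocity-scaled curvature and the mean low-frequency weight are

$$
k=\frac{\Delta_nK_n}{\pi\sigma_n^2},\qquad\mathcal D_L=\mathbb E\,\overline{\mathcal D}.
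$$

We write $O_P(a_L)$ for a variable whose ratio to $a_L$ is bounded in probability.

For comparison, take independent $N\times N$ GOE matrices $H_0,V$ with off-diagonal variance $1/N$. Choose $n$ uniformly from the middle half of the spectrum, and divide the curvatures by the semicircle value of $\gamma$ at that level. We say that the XXZ curvatures are *GOE on the scale* $\gamma_{\rm fit}>0$ if, for each fixed $m$, the law of

$$
(K_{n-m+1},\dots,K_n)/\gamma_{\rm fit}
$$

approaches its GOE counterpart in Prokhorov distance. The scale may depend arbitrarily on $L,h,\lambda$ and $n$. Universality with velocity scaling asserts this property for $\gamma_{\rm fit}=\pi\sigma_n^2/\Delta_n$.

**Theorem 3.** *For every $W>0$ and both perturbations, there is $\beta_0>0$ such that the following hold as $L\to\infty$ at fixed $\beta$.*

*(a) Let $0<\beta\le\beta_0$. If the curvatures are GOE on some scale, then*

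$$
\frac{\gamma_{\rm fit}}{\pi\sigma_n^2/\Delta_n}\to0\quad\text{in probability.}
$$

*In particular, universality with velocity scaling is false.*

*(b) For $0<\beta\le\beta_0$ and for $\beta=0$, respectively,*

$$
k=O_P\!\left(\frac{\mathcal D_L+N^{-1/5}}L\right),\qquad k=O_P\!\left(\mathcal D_L+N^{-1/5}\right).
$$

*Both bounds hold with $\mathcal K_n$ in place of $K_n$.*

*(c) Let $\beta=0$, and let $j$ be uniform in $\{1,\dots,m\}$ with $L\ll m\ll N$. Then $|V_{n,n+j}|^2/\sigma_n^2\to0$ in probability. In the GOE this ratio is half the square of a standard Gaussian.*

*Proof.* We may take $\Omega=CL$ and $p_*=e^{\beta\Omega}/N$. For small $\beta_0$ this gives $p_*\le N^{-3/4}$ and $\varepsilon=o(N^{-1/5})$.

For $\beta=0$, Theorem 2(a) gives $\sigma_n^{-2}=O_P(1)$.

For $\beta>0$, we check that $n$ lies in the range of Theorem 2(b) with probability tending to one. The event $n<Ne^{-u_0^2L/2}$ has probability at most $e^{\beta\Omega-u_0^2L/2}$, which vanishes for small $\beta_0$. On the other side, $np_n\le1$ implies $\ln(N/n)\ge\ln(Np_n)$. The latter has Gibbs mean $\beta\Gamma'-\Gamma\ge c\beta^2L$ and variance $O(L)$, so Chebyshev's inequality applies. Thus $\sigma_n^{-2}=O_P(1/L)$.

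Part (b) now follows from (2) and Markov's inequality. Part (c) follows because the mean of $|V_{n,n+j}|^2$ is at most $\operatorname{tr}V^2/(Nm)\le CL/m$.

For (a), let $\tilde V$ be $V$ minus its Gibbs mean. Then

$$
\partial_\lambda^2\ln Z=\beta^2\sum_{a,b}|\tilde V_{ab}|^2\int_0^1p_a^{1-s}p_b^s\,ds\ \ge\ \beta^2e^{-\beta\omega}\mathcal D .
$$

The left side is $O(L)$ by the Lemma and Cauchy's estimate. By (3), for any $A,\eta>0$ and fixed $m$,

$$
\Pr(\gamma_{\rm fit}\Delta_n>\eta L)\le\Pr(|R_{n,m}|\le A\gamma_{\rm fit})+\frac{C_\beta}{A\eta}+o(1),\tag{14}
$$

where $C_\beta$ does not depend on $m$.

It remains to show that $R_{n,m}$ spreads without bound in the GOE, where $\gamma$ lies between two positive constants. Given $H_0$ and $n$,

$$
R_{n,m}=\sum_{a\in I,\ b\notin I}c_{ab}\,\xi_{ab}^2,\qquad c_{ab}=\frac2{N(E_a-E_b)} .
$$

Here $I=\{n-m+1,\dots,n\}$, and the $\xi_{ab}$ are independent standard Gaussians. With $Q=\sum c_{ab}^2$, the characteristic function has modulus at most $(1+4t^2Q)^{-1/4}$.

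Let $X_j=N(E_{n+j}-E_{n-j})$. Averaging over $n$ telescopes, so its mean is at most $Cj$. For each $j\le m$ there are $j$ pairs $a\le n<b$ with $b-a=j$. Writing $\ell_m=\sum_{j\le m}1/j$, Jensen's inequality gives

$$
Q\ge4\sum_{j\le m}\frac j{X_j^2}\ge4\ell_m^3\Big(\sum_{j\le m}\frac{X_j}{j^2}\Big)^{-2}.
$$

The last sum has mean at most $C\ell_m$. Hence $Q\to\infty$ in probability as $m\to\infty$, uniformly in $N>4m$.

Now use $\mathbf 1_{|R|\le A}\le e^{1-R^2/A^2}$, and write the Gaussian as a Fourier integral. It follows that the GOE probability of $|R_{n,m}|\le A$ tends to zero, uniformly in such $N$. Letting first $L$, then $m$, then $A$ tend to infinity in (14) gives $\gamma_{\rm fit}\Delta_n/L\to0$. Since $\sigma_n^{-2}=O_P(1/L)$, this proves (a). ∎

### C. The ergodic regime

Nothing has been assumed about thermalization so far. To say what part (b) means in an ergodic phase, let $V_\tau=\tau^{-1}\int_0^\tau e^{iHt}Ve^{-iHt}dt$. Define the stiffness, with the overlap with the energy removed, by

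$$
D=\limsup_{\tau\to\infty}\ \limsup_{L\to\infty}\ \frac1L\,\mathbb E\,\overline{\min_\alpha\operatorname{Var}_\beta(V_\tau-\alpha H)} .
$$

The condition $D=0$ says that $V$ relaxes in the infinite chain, however slowly.

**Corollary.** *If $0<\beta\le\beta_0$ and $D=0$, then $k\to0$ in probability. If $0\le\beta\le\beta_0$ and $\mathcal D_L\le e^{-cL}$, then $k=O_P(e^{-c'L})$ for some $c'>0$.*

*Proof.* The minimizing slope obeys $|\alpha|\le\|V\|/\sqrt{cL}$, so the corresponding affine function is an admissible $\psi$. Time averaging multiplies $|V_{ab}|^2$ by $\operatorname{sinc}^2[(E_a-E_b)\tau/2]$. At fixed $\tau$ this tends to one uniformly on near pairs. Hence $\limsup\mathcal D_L/L\le D$, and both claims follow from Theorem 3(b). ∎

The eigenstate thermalization ansatz [17], with subexponential envelopes, predicts $\mathcal D_L\le N^{-1/4+o(1)}$. It thus supplies the second hypothesis. At $\beta=0$ the conclusion holds in any window containing a fixed fraction of the levels, including an arbitrarily narrow central one.

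### D. Fidelity

Let $s_n$ be the distance from $E_n$ to its nearest neighbour. The fidelity susceptibility satisfies

$$
\chi_n=\sum_{b\ne n}\frac{|V_{nb}|^2}{(E_n-E_b)^2}\le\frac{\mathcal K_n}{2s_n}.
$$

Suppose that $\Delta_n/s_n=O_P(1)$, as is true for both GOE and Poisson statistics. Then the scaled susceptibility $\Delta_n^2\chi_n/\sigma_n^2$ obeys the same bounds as $k$. Moreover, (2) gives

$$
\Delta_n^2\chi_n=O_P(\mathcal D_L+\varepsilon).
$$

This is an upper-bound counterpart of the estimate in [8], with no assumption on the line shape.

## V. Towards the many-body localized regime

Theorem 1 also applies at strong disorder. Take $\beta=0$, and scale by the variance within a sample, $\sigma_*^2=\mathbb E\,\overline{\sigma_{\rm loc}^2}$, assumed much larger than $\varepsilon$. If $\Delta_nK_n/(\pi\sigma_*^2)$ converges to the law (1), then Fatou's lemma and (2) require

$$
\liminf_{L\to\infty}\frac{\mathbb E\,\overline{\mathcal S}}{\sigma_*^2}\ge\frac\pi2-1 .
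$$

The picture of local integrals of motion [18] suggests instead that this ratio tends to zero, because the low-frequency weight sits on the diagonal. Whenever it does, the mean absolute scaled curvature is asymptotically at most $2/\pi$.

In all cases, $\Delta_n|K_n|$ has a finite mean once $\lambda$ is averaged. An inverse-square tail of its density, of the kind discussed in [6,9], can therefore hold only over a finite range at each $L$.

## VI. Discussion

The variance found in Theorem 2 comes from a drift shared by neighbouring levels of one sample. It enters the disorder average but cancels from velocity differences. Those differences are tied to the curvatures by an exact identity.

Let $s=E_{n+1}-E_n$, suppose there are no exact crossings, and let $w$ be a smooth weight supported inside $\Lambda$. Two integrations by parts give

$$
\int w\,(\dot s^2+s\ddot s)\,d\lambda=\frac12\int\ddot w\,s^2\,d\lambda .
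$$

The right side is of second order in the spacing. For the stationary GOE family $H_0\cos\lambda+V\sin\lambda$ its average vanishes, which gives $\langle s\ddot s\rangle=-2\gamma\Delta/\pi$.

Suppose another system has this same correlation, with a fitted $\gamma$ for which the right side is negligible. It must then satisfy

$$
\gamma=\frac{\pi\langle(v_{n+1}-v_n)^2\rangle}{2\Delta}.
$$

Tests of (1) should therefore use half the variance of neighbouring velocity differences.

Our results have the following limits.

- They are asymptotic and include an average over $\lambda$. They do not determine how much of the discrepancy at $L=16$ comes from the drift.
- The variance bound does not cover the exact median level, and low temperatures are not treated.
- At infinite temperature, the unconditional failure is the one in Theorem 3(c). The collapse of $k$ there requires $\mathcal D_L\to0$.
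- We do not prove that the chain is ergodic, or that its curvatures have the GOE shape.

## VII. Conclusions

The failure of velocity scaling reported in [9] holds in the thermodynamic limit, at every disorder strength and sufficiently high finite temperature. A constant rescaling cannot repair it. With zero stiffness the scaled curvature distribution collapses to a point, and under eigenstate thermalization it does so exponentially fast.

Inequality (2) uses no property of the XXZ chain. It applies equally to quasiperiodic and to integrable models. A natural next question is whether localized chains attain the optimal constant 2.
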